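\documentclass[letterpaper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{algorithm}
\usepackage[noend]{algpseudocode}
\usepackage{tcolorbox}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=magenta]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{observation}[theorem]{Observation}
\newtheorem{example}[theorem]{Example}

\newcommand{\MMS}{\mathsf{MMS}}
\newcommand{\EFX}{\mathsf{EFX}}
\newcommand{\EFXX}{\mathsf{EF2X}}
\newcommand{\core}{\operatorname{core}}
\newcommand{\etal}{\textit{et al.}}

\title{An $\MMS$ Dichotomy for Restricted Additive Valuations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider maximin share ($\MMS$) fairness for $n$ agents with restricted additive valuations, also called cost utilities. Each indivisible good has one inherent value, and each agent either approves the good and enjoys this value or gains nothing from it. $\MMS$ allocations were known to exist in this setting for three agents and for laminar approval sets \cite{botan}. The general case was open.

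We show that they need not exist: for every $n\ge 13$ there is a counterexample with only three different approval sets. We also determine exactly which approval patterns guarantee an $\MMS$ allocation for all numbers of agents and goods and all inherent values. They are the patterns that avoid a single $3\times3$ submatrix, which we call a ``fork''. The positive half uses groups and representatives, which resemble those that Akrami, Rezvan, and Seddighin \cite{ars} use for envy.

Representatives also give an $\MMS$ allocation whenever each good is refused by at most one agent or approved by at most one agent. This extends the three-agent theorem to a class with arbitrarily many agents.
\end{abstract}

\section{Introduction}

Fair division asks how to share a resource among people who do not agree on what its parts are worth. If the resource can be cut freely, each of $n$ agents can be promised a $1/n$ fraction of her value for the whole. With indivisible goods this promise cannot be kept, as two agents and one good already show. The literature has responded with two families of weaker requirements.

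\begin{itemize}
\item \emph{Envy-based} requirements compare an agent's bundle with the other bundles. A leading example is $\EFX$ \cite{ckmpsw}, under which envy must vanish once any one good is taken out of the envied bundle.
\item \emph{Share-based} requirements compare her bundle with a benchmark that depends only on her own valuation. A leading example is the maximin share \cite{budish}, the largest value she can secure by splitting the goods into $n$ bundles and keeping the worst.
\end{itemize}

An $\MMS$ allocation gives every agent at least her maximin share. For identical valuations one exists by definition. For additive valuations there may be none \cite{kpw,fst}. This paper locates the boundary between these two behaviours within the restricted additive class. Section~\ref{sec:ra} introduces the question, and Section~\ref{sec:contrib} describes our answer.

\subsection{Restricted Additive Valuations}\label{sec:ra}

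In a restricted additive instance, each good $g$ has an inherent value $v(g)>0$ and each agent $i$ has an approval set $A_i$. She values a bundle by the total inherent value of its approved goods. One may think of goods with market prices that are useful to only some of the agents. The class is familiar from the Santa Claus problem \cite{bs}.

There were good reasons to hope that $\MMS$ allocations always exist here.
\begin{enumerate}
\item The class is a common generalization of identical and binary additive valuations, and both admit $\MMS$ allocations \cite{bl}.
\item Botan, Ritossa, Suzuki, and Walsh \cite{botan} proved existence for three agents, where it fails for general additive valuations.
\item They also proved existence for any number of agents if the approval sets are laminar, that is, pairwise nested or disjoint.
\item The counterexamples of \cite{kpw,fst} let different agents assign slightly different positive values to the same good. Restricted additive valuations forbid this.
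\end{enumerate}
The results of \cite{botan} leave open whether every restricted additive instance has an $\MMS$ allocation. We settle this question.

\subsection{Our Contribution}\label{sec:contrib}

A \emph{pattern} is a $0/1$ matrix. An instance \emph{follows} it if the agents can be mapped to rows and the goods to columns so that an agent approves a good exactly when the corresponding entry is $1$. A row or column may be used any number of times, including zero. Our main result, Theorem~\ref{thm:dichotomy}, says that all instances following a pattern have $\MMS$ allocations if and only if the pattern has no submatrix equal, up to reordering rows and columns, to the \emph{fork}
\begin{equation}\label{eq:fork}
\begin{pmatrix}1&1&1\\1&1&0\\1&0&1\end{pmatrix}.
\end{equation}
In particular, $\MMS$ allocations need not exist. Theorem~\ref{thm:counter} gives a counterexample for every $n\ge13$. The positive half, Theorem~\ref{thm:forkfree}, strictly extends the laminar theorem of \cite{botan}. The proofs have three ingredients.

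\paragraph{Groups and representatives.}
Groups and representatives also appear in the $\EFXX$ protocol of Akrami, Rezvan, and Seddighin \cite{ars}. They arrange the agents in groups and measure a whole group against the utility of one representative. This works because a set of goods has the same worth to all agents who approve all of it. Our groups are similar, but our representative supplies a partition as well as a threshold, and her group is served from that partition. When several groups compete for the same goods, the representative with the highest threshold takes over. We do not need the potential function of \cite{ars}.

\paragraph{Reservation.}
A representative must be able to serve the groups that she takes over. To prepare for this, each agent lets the others reserve bundles in her maximin partition, starting with those who share the fewest goods with her. Without forks, one reserved bundle per agent turns out to be enough.

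\paragraph{Forcing a representative.}
For the negative half, we add goods that everybody approves and that can be divided evenly in only three ways, one for each type of agent. Any $\MMS$ allocation must then divide these goods as one of the types would. We choose the remaining goods so that each of the three choices fails.

\medskip
Our counterexample repeats the rows of the fork, and some repetition is necessary. Theorem~\ref{thm:refusal} shows that an $\MMS$ allocation exists if every good is refused by at most one agent or approved by at most one agent. Such instances may contain forks, and they include all instances with three agents.

We do not decide the cases $4\le n\le12$. Also, the relative shortfall in our counterexample is very small, so it says little about the best approximation ratio for this class.

\section{Related Work}

The maximin share was introduced by Budish \cite{budish}. Kurokawa, Procaccia, and Wang \cite{kpw} showed that it cannot always be granted under additive valuations. Feige, Sapir, and Tauber \cite{fst} gave an instance with three agents in which no ratio above $39/40$ is possible. Both constructions perturb an array of values that has only a few balanced partitions. We use this device in Lemma~\ref{lem:rigid}. In our version all agents value the array identically, and their disagreement is carried entirely by approvals of other goods. Three further lines of work are relevant.

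\begin{itemize}
\item \textbf{Approximate shares}: for additive valuations, successive guarantees include $2/3$ \cite{kpw}, $3/4$ \cite{ghodsi}, and $7/9$ \cite{heidari}.

\item \textbf{Exact shares on restricted domains}: $\MMS$ allocations exist for binary valuations \cite{bl} and for values in $\{0,1,2\}$ \cite{amns}. Christodoulou and Mastrakoulis \cite{cm} study exact and approximate shares when each good matters to at most two agents. The work closest to ours is that of Botan \etal~\cite{botan}. Theorems~\ref{thm:forkfree} and~\ref{thm:refusal} generalize their two existence theorems.

\item \textbf{Other questions on restricted additive instances}: Akrami \etal~\cite{ars} find complete $\EFXX$ allocations, where envy vanishes after any two goods are removed. Kaviani, Seddighin, and Shahrezaei \cite{kss} find $(1/\sqrt2)$-$\EFX$ allocations. For chores with restricted additive costs, Lin, Wu, and Zhou \cite{lwz} obtain $\EFX$ and $\MMS$ together. Theorem~\ref{thm:counter} rules out the analogous result for goods.
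\end{itemize}

\section{Preliminaries}

Let $N=\{1,\dots,n\}$ be the agents and $M$ a finite set of goods. An allocation $X=\langle X_1,\dots,X_n\rangle$ is a list of disjoint subsets of $M$. It is complete if they cover $M$. Bundles of a partition may be empty.

\begin{definition}
An instance is restricted additive if there are values $v(g)>0$ and sets $A_i\subseteq M$ such that $v_i(S)=v(S\cap A_i)$ for all $i\in N$ and $S\subseteq M$, where $v(S)=\sum_{g\in S}v(g)$. Agent $i$ \emph{approves} the goods in $A_i$ and \emph{refuses} the others.
\end{definition}

\begin{definition}
Let $\MMS_i^d$ be the maximum of $\min_j v(B_j)$ over all partitions $(B_1,\dots,B_d)$ of $A_i$, and let $\MMS_i=\MMS_i^n$. An allocation $X$ is $\MMS$ if $v_i(X_i)\ge\MMS_i$ for every agent $i$.
\end{definition}

Merging bundles shows that $\MMS_i^d\ge\MMS_i$ for $1\le d\le n$. Goods approved by nobody can be placed arbitrarily, so we assume there are none. Our algorithms hand goods only to agents who approve them, and any leftover good can be given to one of its approvers. The result is complete and maximizes the sum of utilities, so it is Pareto efficient.

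\paragraph{Forks.}
A \emph{fork} consists of agents $i,j,k$ and goods
\[
g_0\in A_i\cap A_j\cap A_k,\qquad g_1\in (A_i\cap A_j)\setminus A_k,\qquad g_2\in(A_i\cap A_k)\setminus A_j .
\]
Their approvals form the matrix~\eqref{eq:fork}. An instance with no fork is \emph{fork-free}. The following observation restates the definition.

\begin{observation}\label{obs:laminar}
An instance is fork-free if and only if, for every agent $i$, the family $\{A_i\cap A_j: j\in N\}$ is laminar.
\end{observation}

Instances with laminar approval sets are therefore fork-free. So are instances in which the sets of approvers of the goods are laminar. Finally, call two agents of the same \emph{type} if they have the same approval set. The three agents of a fork have different types. Hence an instance is fork-free if each good is approved by at most two types.

\subsection{Overlaps and Groups}

From here to the end of Section~\ref{sec:alg}, the instance is fork-free. An \emph{overlap} is a non-empty set of the form $A_i\cap A_j$, where $i=j$ is allowed. For an overlap $U$ and a non-empty set $G$ of agents, write
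\[
K(U)=\{k\in N: U\subseteq A_k\},\qquad A_G=\bigcap_{i\in G}A_i .
\]

\begin{lemma}\label{lem:overlap}
The following hold.
\begin{enumerate}
\item[(a)] Every non-empty set $A_G$ is an overlap.
\item[(b)] For every agent $k$, the overlaps contained in $A_k$ form a laminar family.
\item[(c)] Every overlap $U$ satisfies $A_{K(U)}=U$.
\end{enumerate}
\end{lemma}
\begin{proof}
Suppose $\emptyset\ne A_G\subseteq A_k$. The sets $A_k\cap A_j$ with $j\in G$ all contain $A_G$, so by Observation~\ref{obs:laminar} they form a chain. Their intersection is $A_G$, and thus $A_G=A_k\cap A_j$ for some $j$. Taking $k\in G$ gives (a). Taking $|G|\le2$ shows that every overlap inside $A_k$ has the form $A_k\cap A_j$, which gives (b). For (c), write $U=A_i\cap A_j$. Then $i,j\in K(U)$, so $U\subseteq A_{K(U)}\subseteq U$.
\end{proof}

By part (a), each good $g$ lies in a smallest overlap, namely $A_G$ where $G$ is the set of its approvers. Let $\core(U)$ be the set of goods whose smallest overlap is $U$. The cores are pairwise disjoint and cover $M$. A \emph{child} of $U$ is a maximal overlap properly contained in $U$. By part (b), different children of $U$ are disjoint, which yields the next observation.

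\begin{observation}\label{obs:decomp}
Every overlap is the disjoint union of its core and its children.
\end{observation}

\begin{definition}
For an overlap $U$ and $i,j\in K(U)$, write $i\sim_U j$ if $i=j$ or $A_i\cap A_j\supsetneq U$.
\end{definition}

\begin{lemma}\label{lem:groups}
The relation $\sim_U$ is an equivalence relation on $K(U)$. Its classes, which we call the \emph{groups} of $U$, have the following properties.
\begin{enumerate}
\item[(a)] If $G$ is a group of $U$ and $|G|\ge2$, then $A_G$ is an overlap, $A_G\supsetneq U$, and $K(A_G)=G$.
\item[(b)] If $U$ is a child of $V$, then $K(V)$ is a group of $U$.
\item[(c)] If $A_k\neq\emptyset$, then $\{k\}$ is a group of $A_k$.
\end{enumerate}
\end{lemma}
\begin{proof}
Only transitivity needs an argument. Let $i\sim_U j\sim_U k$ for distinct agents. The sets $A_j\cap A_i$ and $A_j\cap A_k$ both properly contain $U$, so they are nested. The smaller one lies in $A_i\cap A_k$, and hence $i\sim_U k$.

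For (a), fix $i\in G$. The sets $A_i\cap A_j$ with $j\in G\setminus\{i\}$ form a chain, and each properly contains $U$. The smallest of them is $A_G$. Clearly $G\subseteq K(A_G)$. Conversely, if $l\in K(A_G)$, then $A_i\cap A_l\supseteq A_G\supsetneq U$, so $l\in G$.

For (b), any two members of $K(V)$ are equivalent, because $V\supsetneq U$. Now let $i\in K(V)$ and $l\sim_U i$ with $l\ne i$. The overlaps $A_i\cap A_l$ and $V$ lie in $A_i$ and both properly contain $U$, so they are nested. As $U$ is a child of $V$, the first is not a proper subset of the second. Hence $V\subseteq A_l$, that is, $l\in K(V)$.

Part (c) holds because no set $A_k\cap A_j$ properly contains $A_k$.
\end{proof}

\section{Reservation}

This section describes a preparatory process, a multi-agent form of cut and choose. It allocates nothing. Agents with an empty approval set need no goods and are skipped. For every other agent $i$, let
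\[
\Gamma_i=\{j\in N: A_i\cap A_j\ne\emptyset\},\qquad d_i=|\Gamma_i|\le n .
\]
Agent $i$ cuts $A_i$ into $d_i$ bundles. The members of $\Gamma_i$ then reserve one bundle each, as shown in Algorithm~\ref{alg:reserve}. We write $B_{i,j}$ for the bundle of agent $i$'s partition that agent $j$ reserves.

\begin{algorithm}[ht]
\caption{Reservation for agent $i$}\label{alg:reserve}
Input: instance $(N,M,(v_1,\dots,v_n))$, agent $i$

Output: bundles $B_{i,j}$ for $j\in\Gamma_i$
\begin{algorithmic}[1]
\State Partition $A_i$ into $d_i$ bundles, each of value at least $\MMS_i^{d_i}$
\For{$j\in\Gamma_i\setminus\{i\}$ in non-decreasing order of $|A_i\cap A_j|$}
\State Let $B_{i,j}$ be an unreserved bundle that maximizes $v_j$, and reserve it
\EndFor
\State Let $B_{i,i}$ be the last unreserved bundle
\end{algorithmic}
\end{algorithm}

\begin{lemma}\label{lem:reserve}
Let $j\in\Gamma_i\setminus\{i\}$ and $U=A_i\cap A_j$. If $l=i$ or $A_i\cap A_l\supsetneq U$, then
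\[
v(B_{i,j}\cap U)\ge v(B_{i,l}\cap U).
\]
\end{lemma}
\begin{proof}
Agent $l$ comes after agent $j$, so $B_{i,l}$ was available when $j$ chose. Every $B\subseteq A_i$ satisfies $v_j(B)=v(B\cap U)$.
\end{proof}

\section{An $\MMS$ Allocation Algorithm for Fork-free Instances}\label{sec:alg}

Algorithm~\ref{alg:main} elects a representative $\rho(U)\in K(U)$ for every overlap $U$, from the largest overlaps to the smallest. The core of $U$ is then divided according to the reservations made in the partition of $\rho(U)$. We first describe the election rule and then analyze the allocation.

\begin{algorithm}[ht]
\caption{$\MMS$ allocation for fork-free instances}\label{alg:main}
Input: fork-free instance $(N,M,(v_1,\dots,v_n))$

Output: allocation $X$
\begin{algorithmic}[1]
\State Run Algorithm~\ref{alg:reserve} for every agent $i$ with $A_i\ne\emptyset$
\State $X\leftarrow\langle\emptyset,\dots,\emptyset\rangle$
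\For{every overlap $U$ in non-increasing order of $|U|$}
\State Choose $\rho(U)$ via Rule $\mathsf{E}$
\For{$k\in K(U)$}
\State $X_k\leftarrow X_k\cup(B_{\rho(U),k}\cap\core(U))$
\EndFor
\EndFor
\State Return $X$
\end{algorithmic}
\end{algorithm}

\subsubsection*{Rule $\mathsf{E}$}

Each group of $U$ arrives with a representative of its own, and the rule selects one of these.

\begin{tcolorbox}[colback=blue!5,coltitle=blue!50!black,colframe=blue!25,title=\textbf{Rule $\mathsf{E}$}]
Precondition: $\rho(V)\in K(V)$ is defined for every overlap $V\supsetneq U$.

\hrulefill

Process:
\begin{itemize}
\item For each group $G$ of $U$, let $r_G$ be its only member if $|G|=1$, and let $r_G=\rho(A_G)$ otherwise.
\item Give $G$ the threshold $t_G=\max_{k\in G}v(B_{r_G,k}\cap U)$.
\item Choose a group $G^*$ with the largest threshold and set $\rho(U)=r_{G^*}$.
\end{itemize}
\hrulefill

Guarantee: no agent of $K(U)$ loses value within $U$ by changing her representative.
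\end{tcolorbox}

By Lemma~\ref{lem:groups}(a), $r_G$ is defined and belongs to $G$. The bundles in the rule are also defined, since any two agents of $K(U)$ approve a common good. The next lemma makes the guarantee precise.

\begin{lemma}\label{lem:elect}
Let $G$ be a group of $U$ and $k\in G$. Then $v(B_{\rho(U),k}\cap U)\ge v(B_{r_G,k}\cap U)$.
\end{lemma}
\begin{proof}
If $G=G^*$, the two sides coincide. Otherwise, write $r=\rho(U)\in G^*$. Since $k$ and $r$ lie in different groups, $k\ne r$ and $A_r\cap A_k=U$. Every $l\in G^*$ satisfies $l=r$ or $A_r\cap A_l\supsetneq U$. Therefore,
\begin{align*}
v(B_{r,k}\cap U)&\ge\max_{l\in G^*}v(B_{r,l}\cap U)=t_{G^*} &&\text{Lemma~\ref{lem:reserve}}\\
&\ge t_G &&\text{choice of $G^*$}\\
&\ge v(B_{r_G,k}\cap U). &&\text{$k\in G$}\qedhere
\end{align*}
\end{proof}

\subsection{Allocating the Goods}

The bundles returned by Algorithm~\ref{alg:main} are disjoint, because the cores are disjoint and each core is divided according to a single partition. Also, $X_k\subseteq A_k$ for every $k$. An agent may be served by many representatives, and we now show that the pieces add up.

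\begin{lemma}\label{lem:serve}
For every overlap $V$ and every $k\in K(V)$, we have $v(X_k\cap V)\ge v(B_{\rho(V),k}\cap V)$.
\end{lemma}
\begin{proof}
We use induction on $|V|$. By construction, $X_k$ and $B_{\rho(V),k}$ contain the same goods of $\core(V)$. Let $U$ be a child of $V$. By Lemma~\ref{lem:groups}(b), $G=K(V)$ is a group of $U$. Moreover, $r_G=\rho(V)$. This is clear if $|G|=1$, and otherwise it follows from $A_G=V$ (Lemma~\ref{lem:overlap}(c)). Hence,
\begin{align*}
v(X_k\cap U)&\ge v(B_{\rho(U),k}\cap U) &&\text{induction hypothesis}\\
&\ge v(B_{\rho(V),k}\cap U). &&\text{Lemma~\ref{lem:elect}}
\end{align*}
By Observation~\ref{obs:decomp}, summing over the core and the children of $V$ proves the claim.
\end{proof}

\begin{theorem}\label{thm:forkfree}
For every fork-free restricted additive instance, Algorithm~\ref{alg:main} returns an $\MMS$ allocation. In fact, every agent $k$ with $A_k\ne\emptyset$ receives value at least $\MMS_k^{d_k}$.
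\end{theorem}
\begin{proof}
The set $A_k$ is an overlap, and $\{k\}$ is one of its groups by Lemma~\ref{lem:groups}(c). Thus,
\begin{align*}
v_k(X_k)&\ge v(B_{\rho(A_k),k}\cap A_k) &&\text{Lemma~\ref{lem:serve}}\\
&\ge v(B_{k,k}) &&\text{Lemma~\ref{lem:elect}}\\
&\ge\MMS_k^{d_k}\ge\MMS_k. &&\text{$d_k\le n$}\qedhere
\end{align*}
\end{proof}

There are at most $n^2$ overlaps, so the algorithm runs in polynomial time once the partitions are known. For arbitrary input partitions, the proof gives each agent at least the value of her own worst bundle. Woeginger's approximation scheme \cite{woeginger} finds, for fixed $\varepsilon>0$ and in polynomial time, a partition whose worst bundle is within a factor $1-\varepsilon$ of the optimum. Using it, we obtain $(1-\varepsilon)$-$\MMS$ allocations in polynomial time.

\section{An $\MMS$ Allocation with at most One Refusal per Good}

We now allow forks but limit the number of agents who refuse a shared good. Here one group and one representative suffice. As in \cite{ars}, the group is found by a reachability search at a threshold, and the allocation ends with an ordered round in which agents receive one extra share each. Our extra shares are sets of goods.

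\begin{theorem}\label{thm:refusal}
Suppose that every good of a restricted additive instance is refused by at most one agent or approved by at most one agent. Then an $\MMS$ allocation exists.
\end{theorem}
\begin{proof}
Fix a maximin partition into $n$ bundles for each agent. Give every good with a single approver to that agent, and delete it from the instance and from her partition. Let $B^i=(B^i_1,\dots,B^i_n)$ be what remains of the partition of agent $i$, and let $\mu_i=\min_j v(B^i_j)$. Her private goods are worth at least $\MMS_i-\mu_i$, so it suffices to give her a further $\mu_i$. In the remaining instance, the refused sets $F_i=M\setminus A_i$ are pairwise disjoint.

\paragraph{The threshold.}
Extend $B^i$ to a partition $C^i$ of $M$ by adding $F_i$ to its first bundle. For a partition $C=(C_1,\dots,C_n)$ of $M$, define
\[
\tau(C)=\min_\pi\,\max_{i\in N}\,\bigl(\mu_i+v(C_{\pi(i)}\cap F_i)\bigr),
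\]
where $\pi$ ranges over the permutations of $N$. Let $C$ maximize $\tau$ among $C^1,\dots,C^n$, and put $t=\tau(C)$.

\paragraph{The group and its representative.}
Join agent $i$ to index $j$ if $\mu_i+v(C_j\cap F_i)<t$. By the definition of $t$, this bipartite graph has no perfect matching. Take a maximum matching and an unmatched agent, and let $G$ be the set of agents reachable from her by alternating paths, herself included. Then $G$ has exactly $|G|-1$ neighbours. Let $r\in G$ maximize $\mu_r$.

For each of the $n-|G|+1$ indices $j$ that are not neighbours of $G$, call $C_j\cap F_r$ a \emph{parcel}. The parcels are disjoint from each other and from the bundles of $B^r$. Each has value at least $t-\mu_r$, and its goods are approved by all agents other than $r$.

\paragraph{The allocation.}
Since $\tau(C^r)\le t$, there is a permutation $\pi$ such that the sets $L_i=B^r_{\pi(i)}\cap F_i$ satisfy $v(L_i)\le t-\mu_i$ for all $i$. Give each agent $i$ the set $B^r_{\pi(i)}\setminus L_i$, which is worth at least $\mu_r-v(L_i)$ to her. Agent $r$ is satisfied, because $L_r=\emptyset$. Any other agent $i$ is satisfied if she also gets a parcel, since
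\[
\mu_r-v(L_i)+(t-\mu_r)\ge\mu_i .
\]
Give one parcel to each of the $n-|G|$ agents outside $G$. One parcel is left.

List the agents of $G\setminus\{r\}$, if there are any, as $i_1,\dots,i_s$ with $v(L_{i_1})\ge\dots\ge v(L_{i_s})$. Give the last parcel to $i_1$. For $h\ge2$, give $L_{i_{h-1}}$ to $i_h$. This set is unallocated, and $i_h$ approves all of it because $F_{i_{h-1}}\cap F_{i_h}=\emptyset$. Her value is then at least
\[
\mu_r-v(L_{i_h})+v(L_{i_{h-1}})\ge\mu_r\ge\mu_{i_h}. \qedhere
\]
\end{proof}

When $n=3$, every good meets the hypothesis, so we recover the three-agent theorem of \cite{botan}.

\section{Non-existence of $\MMS$ Allocations}

It remains to show that a fork can destroy existence. The next lemma, proved in Appendix~\ref{app}, supplies the goods that everybody will approve.

\begin{lemma}\label{lem:rigid}
Let $n\ge2$ and $E>0$, and let $\delta^1,\delta^2,\delta^3\in\mathbb{Q}^n$ each have coordinate sum zero. There are a set $W$ of $n^3$ goods with positive rational values, a number $T$, and three partitions $W^c=(W^c_1,\dots,W^c_n)$ of $W$, for $c=1,2,3$, such that:
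\begin{enumerate}
\item[(a)] $v(W^c_j)=T+\delta^c_j$ for all $c$ and $j$;
\item[(b)] any $n$ pairwise disjoint subsets of $W$, each of value at least $T-E$, are the bundles of $W^1$, $W^2$, or $W^3$ in some order.
\end{enumerate}
\end{lemma}

\begin{example}\label{ex}
Let $n\ge13$. There are three \emph{large} goods of value $n^2$ and $3n$ \emph{small} goods of value $2$. Their total value is $E=3n^2+6n$. The other goods are the set $W$ given by Lemma~\ref{lem:rigid} for this $E$ and the vectors in Table~\ref{tab:offsets}, each of which sums to zero. The agents are of three types, with the approvals and targets shown in Table~\ref{tab:types}.
\end{example}

\begin{table}[ht]
\centering
\begin{tabular}{c|ccc}
 & $j=1,2,3$ & $4\le j\le n-1$ & $j=n$\\ \hline
$\delta^1_j$ & $-n^2$ & $2n$ & $n^2+8n$\\
$\delta^2_j$ & $1-n^2$ & $1$ & $3n^2-n+1$\\
$\delta^3_j$ & $0$ & $0$ & $0$
\end{tabular}
\caption{The offsets of the three partitions of $W$.}\label{tab:offsets}
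\end{table}

\begin{table}[ht]
\centering
\begin{tabular}{c|c|ccc|c}
Type & Number of agents & $W$ & Large goods & Small goods & Target\\ \hline
$1$ & $2$ & $1$ & $1$ & $1$ & $T+2n$\\
$2$ & $2$ & $1$ & $1$ & $0$ & $T+1$\\
$3$ & $n-4$ & $1$ & $0$ & $1$ & $T+6$
\end{tabular}
\caption{The agents of Example~\ref{ex}. The three middle columns record approvals and form a fork.}\label{tab:types}
\end{table}

\begin{lemma}\label{lem:targets}
In Example~\ref{ex}, the maximin share of every agent is at least her target.
\end{lemma}
\begin{proof}
An agent of type $c$ starts from the partition $W^c$.
\begin{itemize}
\item Type 1 adds one large good and $n$ small goods to each of the first three bundles. These bundles reach $T+2n$, and the others already have at least this value.
\item Type 2 adds one large good to each of the first three bundles. These bundles reach $T+1$, and the others already have at least this value.
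\item Type 3 adds three small goods to every bundle, which brings it to $T+6$.\qedhere
\end{itemize}
\end{proof}

\begin{lemma}\label{lem:fail}
In Example~\ref{ex}, no allocation gives every agent her target.
\end{lemma}
\begin{proof}
Suppose $X$ does. Every target exceeds $T$, so $v(X_i\cap W)\ge T-E$ for all $i$. By Lemma~\ref{lem:rigid}(b), the sets $X_i\cap W$ are the bundles of some $W^c$.

Define the \emph{deficit} of agent $i$ as her target minus $v(X_i\cap W)$. She must cover it with large and small goods that she approves. All the small goods together are worth $6n<n^2$. Hence an agent with deficit at least $n^2$ must hold a large good and cannot be of type 3.

\paragraph{Case $c=1$.}
The holders of $W^1_1,W^1_2,W^1_3$ have deficits above $n^2$. Each of them holds a large good, and none is of type 3. Only two agents are of type 1, so one of the three is of type 2. Her deficit is $n^2+1$ and she refuses the small goods, so she holds two large goods. This requires four large goods, but there are only three.

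\paragraph{Case $c=2$.}
The holders of $W^2_1,W^2_2,W^2_3$ have deficits of at least $n^2$. So each of them holds exactly one large good, and nobody else holds any. Consider any agent other than the holder of $W^2_n$. Her goods from $W$, together with her large good if she has one, are worth exactly $T+1$.

If she is of type 1, she lacks $2n-1$ and needs at least $n$ small goods. If she is of type 3, she lacks $5$ and needs at least three small goods. Exempting the holder of $W^2_n$ saves at most $n$ small goods. The number of small goods required is therefore at least
\[
2n+3(n-4)-n=4n-12 .
\]
This exceeds $3n$, since $n\ge13$.

\paragraph{Case $c=3$.}
Both agents of type 2 have deficit $1$ and refuse the small goods, so each holds a large good. Only one large good is left for type 1. Hence some agent of type 1 has none and needs $n$ small goods. Each agent of type 3 needs three small goods. Again at least $n+3(n-4)=4n-12>3n$ small goods are required.
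\end{proof}

Lemmas~\ref{lem:targets} and~\ref{lem:fail} together give the negative answer.

\begin{theorem}\label{thm:counter}
For every $n\ge13$, there is a restricted additive instance with $n$ agents of three types and $n^3+3n+3$ goods that has no $\MMS$ allocation.
\end{theorem}

Three types are necessary, as an instance with two types is fork-free. Note also that removing $W$ from Example~\ref{ex} leaves laminar approval sets. Thus the laminar theorem of \cite{botan} does not survive the addition of goods that everybody approves. We conclude with the characterization.

\begin{theorem}\label{thm:dichotomy}
For a pattern $P$, the following are equivalent.
\begin{enumerate}
\item Every restricted additive instance that follows $P$ has an $\MMS$ allocation.
\item No $3\times3$ submatrix of $P$ equals the fork~\eqref{eq:fork} up to reordering rows and columns.
\end{enumerate}
\end{theorem}
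\begin{proof}
If $P$ has such a submatrix, then Example~\ref{ex} follows $P$, and it has no $\MMS$ allocation. Conversely, suppose that an instance following $P$ contains a fork. Its three agents are mapped to different rows and its three goods to different columns, and these form such a submatrix. So if $P$ has none, every instance following $P$ is fork-free, and Theorem~\ref{thm:forkfree} applies.
\end{proof}

\appendix

\section{Useful Lemmas on Goods with Few Balanced Partitions}\label{app}

Let $W=\{1,\dots,n\}^3$. For $c\in\{1,2,3\}$ and $1\le j\le n$, call the set $W^c_j=\{q\in W:q_c=j\}$ a \emph{plane}. Two planes with different values of $c$ always intersect. For a function $f$ on $W$ and a set $Z\subseteq W$, write $f(Z)=\sum_{q\in Z}f(q)$.

\begin{lemma}\label{lem:planes}
There are positive integers $w(q)$, for $q\in W$, and an integer $R$ such that a set $Z\subseteq W$ satisfies $w(Z)=R$ if and only if it is a plane.
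\end{lemma}
\begin{proof}
Let $\mathcal V$ be the space of functions $W\to\mathbb{Q}$ that sum to zero on every plane. Let $Z$ be a set of $n^2$ points that is not a plane. We claim that $\varphi(Z)\ne0$ for some $\varphi\in\mathcal V$.

Otherwise the indicator $\mathbf 1_Z$ is orthogonal to $\mathcal V$, so it is a linear combination of indicators of planes. That is,
\[
\mathbf 1_Z(q)=f_1(q_1)+f_2(q_2)+f_3(q_3)
\]
for some functions $f_1,f_2,f_3$. Varying one coordinate shows that each number $\max f_c-\min f_c$ is an integer. These three numbers add up to $\max\mathbf 1_Z-\min\mathbf 1_Z\le1$. So at most one $f_c$ is non-constant, and $Z$ is a union of parallel planes. Having $n^2$ points, it is a single plane. This contradiction proves the claim.

A vector space over $\mathbb{Q}$ is not a finite union of proper subspaces. Hence a single $\varphi\in\mathcal V$ has $\varphi(Z)\neq0$ for all such sets $Z$, and after scaling we may assume that it is integer-valued. Choose an integer $H>\sum_q|\varphi(q)|$, and put $w(q)=H+\varphi(q)$ and $R=Hn^2$.

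For every $Z\subseteq W$, we have $w(Z)=H|Z|+\varphi(Z)$ and $|\varphi(Z)|<H$. Thus $w(Z)=R$ exactly when $|Z|=n^2$ and $\varphi(Z)=0$, which happens exactly when $Z$ is a plane.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:rigid}]
Take $w$ and $R$ from Lemma~\ref{lem:planes}. Let $\Delta=\sum_{c,j}|\delta^c_j|$, and choose an integer $\Lambda>E+\Delta$. Define
\[
v(q)=\Lambda\,w(q)+\frac{\delta^1_{q_1}+\delta^2_{q_2}+\delta^3_{q_3}}{n^2},\qquad T=\Lambda R .
\]
Every $Z\subseteq W$ satisfies $|v(Z)-\Lambda w(Z)|\le\Delta$. In particular, all values are positive.

When we sum $v$ over the plane $W^c_j$, the terms from $\delta^c$ contribute $\delta^c_j$. Each of the other two vectors contributes $1/n$ times its coordinate sum, which is zero. This proves (a).

For (b), let $Z_1,\dots,Z_n$ be disjoint sets with $v(Z_i)\ge T-E$. Then
\[
\Lambda w(Z_i)\ge\Lambda R-E-\Delta>\Lambda(R-1),
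\]
so $w(Z_i)\ge R$ by integrality. Since $w(W)=nR$, equality holds for every $i$. By Lemma~\ref{lem:planes}, each $Z_i$ is a plane. Disjoint planes are parallel, so the sets $Z_i$ are the bundles of one partition $W^c$.
\end{proof}

\end{document}
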